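# Sharp boundary dissipation thresholds for genuinely nonlinear conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a genuinely nonlinear 2×2 system of conservation laws on an interval, with boundary feedback. If the linearized problem is robustly stable, that is $\rho_0(K)<1$, then every small $L^\infty$ datum generates a global entropy solution that decays exponentially in $L^\infty$. The speeds may have either sign, and the data need not have bounded variation. We also prove that the stronger condition $\rho_1(K)<1$, known to be sufficient for exponential stability in $C^1$ and in $BV$, is necessary. This second result holds for genuinely nonlinear $n\times n$ systems, under an explicit generic assumption on $K$. Between the two thresholds, arbitrarily small smooth data develop singularities, and yet the entropy solution decays.

## 1. Introduction

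Consider
$$u_t+f(u)_x=0,\qquad t>0,\quad 0<x<L,\quad u\in\mathbb R^2, \tag{1}$$
with $f$ smooth near $0$. Let $\lambda_i(u)$ be the eigenvalues of $Df(u)$. After a linear change of unknown, our standing assumptions are
$$Df(0)=\operatorname{diag}(\Lambda_i)\ \text{ with the }\Lambda_i\text{ distinct and nonzero},\qquad \frac{\partial\lambda_i}{\partial u_i}(0)\ne0 . \tag{2}$$
They cover the Saint-Venant equations and isentropic polytropic gas dynamics near any non-sonic state.

The *inflow end* of family $i$ is $x=0$ if $\Lambda_i>0$, and $x=L$ otherwise. The other end is its *outflow end*. Let $u_i^{\rm in}$ and $u_i^{\rm out}$ be the traces of $u_i$ at these ends. The feedback is
$$u^{\rm in}(t)=G(u^{\rm out}(t)),\qquad G\text{ smooth},\quad G(0)=0,\quad K:=G'(0). \tag{3}$$
Put $\tau_i=L/|\Lambda_i|$. Let $\theta_i(x)\in[0,\tau_i]$ be the distance from $x$ to the inflow end of family $i$, divided by $|\Lambda_i|$.

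Fix a small ball $\mathcal B$ around $0$. An *entropy solution* is a $\mathcal B$-valued weak solution of (1) such that:

- $t\mapsto u(t)$ is continuous in $L^1$, and $\operatorname{TV}u(t)$ is locally bounded for $t>0$;
- $\eta(u)_t+q(u)_x\le0$ for every smooth entropy pair with $\eta$ convex on $\mathcal B$;
- (3) holds for almost every $t$.

*Exponential stability in $X$* means that every datum small in $X$ generates a global solution with $\|u(t)\|_X\le Ce^{-\mu t}\|u_0\|_X$, for fixed $C,\mu>0$. For $X=L^\infty$ or $BV$ we mean entropy solutions. For $X=C^1$ or $H^2$ we mean classical solutions with compatible data.

### Known results

Let $\rho$ denote the spectral radius, and set
$$\rho_0(K)=\max_{\vartheta}\rho\big(\operatorname{diag}(e^{\mathrm i\vartheta_k})K\big),\qquad \rho_p(K)=\inf_{D>0\text{ diagonal}}\|DKD^{-1}\|_{\ell^p\to\ell^p}.$$
Then $\rho_0\le\rho_2\le\rho_1=\rho_\infty=\rho(|K|)$, where $|K|=(|K_{ij}|)$. In dimension at most five, $\rho_0=\rho_2$ [9, 10].

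- **Linear systems.** By Silkowski's theorem [16], $\rho_0<1$ is equivalent to exponential stability that is robust under small changes of the speeds. If the $\tau_i$ are rationally independent, it is equivalent to exponential stability itself.
- **Classical solutions.** The condition $\rho_1<1$ gives stability in $C^1$ (Greenberg–Li, Qin, Zhao, Li; see [8, 18]). The condition $\rho_2<1$ gives stability in $H^2$ [9]. Coron and Nguyen [11] constructed particular systems and matrices, with $\rho_0<1$ and $\rho_1$ close to $1$, that are not exponentially stable in $C^1$.
- **Entropy solutions.** Coron, Ervedoza, Ghoshal, Glass and Perrollaz [10] proved stability in $BV$ under $\rho_1<1$, for positive speeds and linear $G$. Their method was extended to junctions in [6]. For scalar laws coupled only through the boundary, $\rho_1<1$ gives stability in $BV$ (Dus [14]) and in $L^\infty$ (Bastin, Coron and Hayat [1], who also obtain global results).
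- **$L^\infty$ data on the whole line.** Glimm and Lax [15] constructed global solutions for small $L^\infty$ data; see also [2, 5]. Their bound is $\|u(t)\|_\infty\le C\|u_0\|_\infty^{1/2}$; see [4].

The authors of [10] describe $\rho_0<1$ as seemingly the weakest possible sufficient condition. This leaves two questions. Does it stabilize solutions with shocks? And, for a given system, is $\rho_1<1$ really needed in $BV$ or $C^1$?

### New results

**Theorem 1.** *Assume (2) and $\rho_0(K)<1$. There are $\delta,\mu,C>0$ such that every $u_0$ with $\|u_0\|_{L^\infty}\le\delta$ generates a global entropy solution of (1), (3) with*
$$\|u(t)\|_{L^\infty}\le Ce^{-\mu t}\|u_0\|_{L^\infty},\qquad \|u(t)\|_{L^2}\le Ce^{-\mu t}\|u_0\|_{L^2},\qquad \operatorname{TV}u(t)\le C(1+1/t).$$
*The $L^2$ estimate holds for every entropy solution with $|u|\le\delta$.*

**Theorem 2.** *Let $u_t+A(u)u_x=0$ be a smooth $n\times n$ system satisfying (2) with $A$ in place of $Df$, with boundary condition (3). Assume that $K$ is invertible and that at most one of its rows has fewer than two nonzero entries.*

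1. *Let $\rho_1(K)\ge1$ and $X=C^1$ or $BV$. There is $c>0$ with the following property. For all large $T$ and all $\delta>0$, some nonzero $u_0\in C_c^\infty(0,L)$ with $\|u_0\|_{C^1}\le\delta$ has a classical solution on $[0,T]$ satisfying*
$$\sup_{T-1\le t\le T}\|u(t)\|_X\ge c\|u_0\|_X .$$
2. *Let $\rho_1(K)>1$. There are data in $C_c^\infty(0,L)$, arbitrarily small in $C^1$, for which $u_x$ blows up in finite time.*

**Corollary 3.** *Consider the 2×2 problem (1)–(3).*

1. *If $\tau_1/\tau_2\notin\mathbb Q$, exponential stability in $L^\infty$ is equivalent to $\rho_0(K)<1$.*
2. *If $\det K\neq0$ or $\tau_1/\tau_2\notin\mathbb Q$, exponential stability in $BV$ or in $C^1$ implies $\rho_1(K)<1$. In these cases the criterion of [10] and the classical $C^1$ criterion are therefore necessary and sufficient.*

For example, $K=a\begin{pmatrix}1&1\\-1&1\end{pmatrix}$ has $\rho_0=\sqrt2\,a$ and $\rho_1=2a$. For $1/2<a<1/\sqrt2$, *every* system satisfying (2) develops singularities from arbitrarily small data. It is not exponentially stable in $BV$, but it is exponentially stable in $L^\infty$.

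As in [10], we do not claim uniqueness. For general $L^\infty$ data it is open even on the line [4].

**Method.** Theorem 1 combines two estimates. The first is an energy estimate localized to tubes as thin as the amplitude of the solution (§2); it uses the exponential weights of [7]. The second is a smoothing estimate valid up to the boundary (§3); it builds on the Glimm–Lax spreading of rarefactions [15] and its front-tracking version [2]. Theorem 2 develops the observation of [11] that nonlinearity can separate signals which arrive simultaneously in the linear problem.

## 2. A localized energy estimate

In §§2–4 we assume $\Lambda_1<\Lambda_2$, and $j$ denotes the index other than $i$. We rescale $x$ so that all speeds have modulus less than $1$, and change signs so that $\partial\lambda_i/\partial u_i(0)>0$. Vectors carry the maximum norm.

Choose Riemann invariants $w=u+O(|u|^2)$. By the implicit function theorem, (3) becomes $w^{\rm in}=\tilde G(w^{\rm out})$ with $\tilde G'(0)=K$.

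The *size* $\sigma$ of an $i$-wave is the jump of $w_i$ from left to right, and $|\sigma|$ is its *strength*. Rarefactions have $\sigma>0$ and shocks have $\sigma<0$. The jump of $w_j$ across an $i$-wave is $O(|\sigma|^3)$.

Entropy pairs solve $\partial_{w_k}q=\lambda_k\partial_{w_k}\eta$. The compatibility condition is
$$(\lambda_1-\lambda_2)\eta_{w_1w_2}+(\lambda_1)_{w_2}\eta_{w_1}-(\lambda_2)_{w_1}\eta_{w_2}=0 .$$
Let $\eta_i$ solve the Goursat problem with $\eta_i=w_i^2$ on $\{w_j=0\}$ and $\eta_i=0$ on $\{w_i=0\}$. On $\{w_i=0\}$, the function $\partial_{w_i}\eta_i$ solves a homogeneous linear ODE with zero initial value, so it vanishes. Hence
$$\eta_i=w_i^2\,(1+O(|w|)),\qquad q_i=(\Lambda_i+O(|w|))\,\eta_i . \tag{4}$$

Let $u$ be an entropy solution with $|u|\le M$. By the chain rule for $BV$ functions, the measure $\eta_k(u)_t+q_k(u)_x$ is concentrated on the jumps, with density $[q_k]-s[\eta_k]$, where $s$ is the speed of the jump [12].

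Write $\eta(a|b)=\eta(a)-\eta(b)-D\eta(b)(a-b)$. Differentiating along the $i$-th Hugoniot curve $u(\sigma)$ through $u^-$ gives
$$\frac{d}{d\sigma}\big([q_k]-s[\eta_k]\big)=s'(\sigma)\,\eta_k(u^-|u(\sigma))=s'(\sigma)\,(\delta_{ik}+O(M))\,\sigma^2,\qquad s'>0 .$$
The convex entropy $\eta_1+\eta_2$ thus forces $\sigma<0$ at each jump. The same formula then shows that, for continuous weights $\phi_k\ge0$,
$$\sum_k\phi_k\,\big(\eta_k(u)_t+q_k(u)_x\big)\le0\qquad\text{provided}\quad \min_k\phi_k\ge CM\max_k\phi_k . \tag{5}$$
The two weights may therefore differ by a factor of order $1/M$. This is what makes localization possible.

**Lemma 4.** *Let $\rho_0(K)<1$. There are $\nu,C>0$ such that every entropy solution on $[0,T]$ with $|u|\le M$, $M$ small, satisfies*
$$\|u(T)\|_{L^2}^2\le Ce^{-\nu T}\|u_0\|_{L^2}^2 \tag{6}$$
*and, for every interval $I$,*
$$\int_I|u(T)|^2dx\le Ce^{-\nu T}(1+T)^2\,(|I|+MT)\,\|u_0\|_{L^\infty}^2 . \tag{7}$$

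*Proof.* Since $\rho_2(K)=\rho_0(K)<1$, there are $d_k>0$ and $\kappa<1$ with $\sum d_k(Kz)_k^2\le\kappa\sum d_kz_k^2$ for all $z$. Choose $\nu>0$ with $\kappa<e^{-2\nu\max\tau_k}$, and put
$$\omega_k(t,x)=d_k|\Lambda_k|^{-1}e^{\nu t-2\nu\theta_k(x)} .$$
For a large constant $C_0$, consider Lipschitz functions $\chi_1,\chi_2\ge0$ such that

- (i) $\partial_t\chi_k+c\,\partial_x\chi_k\le0$ whenever $|c-\Lambda_k|\le C_0M$;
- (ii) $\max_k\chi_k^{\rm in}(t)\le\min_k\chi_k^{\rm out}(t)$;
- (iii) $\min_k\chi_k\ge C_0M\max_k\chi_k$.

Then $\int\sum_k\omega_k\chi_k\eta_k(u)\,dx$ is nonincreasing in time. Indeed, (iii) gives (5) for $\phi_k=\omega_k\chi_k$. The functions $\omega_k$ also satisfy (i), so (4) gives $\eta_k\partial_t\phi_k+q_k\partial_x\phi_k\le0$. By (ii), the boundary contribution is at most
$$e^{\nu t}\,\min_k\chi_k^{\rm out}\,\big(\kappa+CM-e^{-2\nu\max\tau_k}\big)\sum_k d_k(w_k^{\rm out})^2\le0 .$$
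Taking $\chi_k=1$ proves (6).

For (7), let $r=|I|$, fix $x_*\in I$, and set
$$\Gamma=\{T-\theta_k(x_*)-n_1\tau_1-n_2\tau_2:\ k=1,2,\ \ n_1,n_2\in\mathbb N_0\}.$$
Let $H$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$\psi_k=H\!\left(\frac{\operatorname{dist}(t-\theta_k(x),\Gamma)}{C_1(r+M(T-t))}\right),\qquad \psi_0=H\!\left(\frac{\operatorname{dist}(x-x_*,L\mathbb Z)}{r+T-t}\right),\qquad \chi_k=\psi_0\,(\psi_k+2C_0M).$$

The numerator in $\psi_k$ is constant along lines of speed $\Lambda_k$, and the denominator decreases at rate $C_1M$. So $\psi_k$ satisfies (i) for large $C_1$. The function $\psi_0$ satisfies (i) because the speeds are below $1$. Property (ii) holds because $\Gamma-\tau_k\subset\Gamma$ and $\psi_0(t,0)=\psi_0(t,L)$. Property (iii) is clear.

For large $C_1$ we have $\chi_k(T,\cdot)\ge1$ on $I$. The set $\Gamma$ has $O((1+T)^2)$ points in $[-2\max\tau_k,T]$. Therefore
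$$\int_0^L\chi_k(0,x)\,dx\le C(1+T)^2(r+MT)+CM(r+T),$$
and (7) follows. ∎

## 3. Existence and smoothing for one time step

This section uses no assumption on $K$. Intervals are open.

**Proposition 5.** *There are $V,C,\delta>0$, depending only on $f$ and $G$, with the following property. Let $L\ge100$, let $\|u_0\|_\infty\le m\le\delta$, and suppose $\operatorname{TV}(u_0;I)\le V$ whenever $|I|\le1$. Then there is an entropy solution on $[0,1]$ such that:*

- *(a) $|u|\le Cm$, $\operatorname{TV}(u(t);I)\le C$ for $|I|\le1$, and the boundary traces have variation at most $C$;*
- *(b) $\operatorname{TV}(u(1);I)\le V$ for $|I|\le2$;*
- *(c) for $0<r\le\delta$,*
$$\|u(1)\|_\infty\le C\Big(r+m^2+\sup_{0\le t\le1,\ |I|=r}\Big(\frac1r\int_I|u(t)|^2dx\Big)^{1/2}\Big).$$

In the proof, $V\ge1$ is arbitrary at first. Constants $C,c$ do not depend on $V$, while $C_V$ may. We take $m$ small depending on $V$.

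### 3.1. The approximate solutions

We use DiPerna's front tracking [13], with the boundary condition sampled in time. Approximate $u_0$ by a piecewise constant function bounded by $m$, with variation at most $3V$ on unit intervals. Fix a sampling period $h'\le1/8$, and then a much smaller $h>0$. A *fan* is a rarefaction wave divided into the least number of equal fronts of size at most $h$.

- At $t=0$, solve the Riemann problems, using fans for rarefactions.
- When two fronts meet, solve the Riemann problem. An outgoing wave in the family of an incoming front remains a single front. A rarefaction of the other family becomes a fan.
- A front that reaches the boundary exits freely.
- At the times $0,h',2h',\dots$, restore the boundary condition by emitting one wave of each family from its inflow end, again using fans.

By the implicit function theorem, the emitted waves exist and have strength at most $C|w^{\rm in}-\tilde G(w^{\rm out})|$. For $t>0$, this is at most $C$ times the strength that has exited since the previous sampling.

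A rarefaction front moves with a speed strictly between the characteristic speeds on its two sides. A shock moves with its exact speed up to an error $h$. As usual [3], we use this freedom so that only one event occurs at a time and all interactions involve two fronts. Two rarefaction fronts of the same family never meet. Fix disjoint compact intervals $J_i\subset(-1,1)\setminus\{0\}$ whose interiors contain all speeds of family $i$.

Consider an interaction $P$ of fronts of sizes $\sigma',\sigma''$. For each family, take the absolute change in its total size, and let the *error* $\varepsilon_P$ be the sum of these two numbers. The classical estimates in Riemann coordinates (see [4, Lemma 2.1]) are
$$\varepsilon_P\le C|\sigma'\sigma''|\cdot\begin{cases}|\sigma'|^2+|\sigma''|^2&\text{for different families},\\ |\sigma'|+|\sigma''|&\text{for the same family}.\end{cases} \tag{8}$$

In particular, crossings preserve signs, two shocks merge into a shock, and a rarefaction that meets a shock of its family weakens or disappears. So each rarefaction front can be traced back uniquely to its birth. We call it *primary* if it was born at $t=0$ or on the boundary, and *secondary* if it was born at an interaction.

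The number of primary fans has a bound $N$ that does not depend on $h$. This is the purpose of the sampling.

Let $M=C_2m$, with $C_2$ chosen below, and require $(N+1)h\le M^2$. Lemmas 6–8 concern any initial time interval in $[0,1]$ on which there are finitely many events and $|w|\le M$.

### 3.2. Basic bounds

**Lemma 6.** *If $|I|\le10$, the total strength in $I$ is at most $C_V$ at each time, and*
$$\sum_{P\in[0,1]\times I}\varepsilon_P\le C_VM^2 .$$
*The total strength that exits or is emitted is at most $C_V$.*

*Proof.* Glue $0$ and $L$ into a point $O$ of a circle. Let $D(t)$ be the arc of radius $10-t$ around an arbitrary fixed point. No front enters $D(t)$ through its endpoints. Regard a front that has exited as waiting at $O$ until the next sampling.

If $O\in D(0)$, give a large weight $R$ to the fronts that wait at $O$ or move toward $O$ within $D(0)$. All other fronts have weight $1$. Put
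$$g(\sigma)=|\sigma|-\frac{|\sigma|^3}{100M^2},\qquad W=\sum_{\text{fronts in }D(t)}\text{weight}\cdot g(\sigma),\qquad Q=\sum|\sigma'\sigma''| .$$
The last sum runs over pairs of non-waiting fronts in $D(t)$ in which a 2-front lies to the left of a 1-front in $(0,L)$.

For $|\sigma|\le4M$, the function $g$ is 1-Lipschitz, increasing in $|\sigma|$, and at least $\frac34|\sigma|$. For $|\sigma'|,|\sigma''|\le2M$,
$$g(\sigma')+g(\sigma'')-g(\sigma'+\sigma'')\ge \tfrac3{100}M^{-2}|\sigma'\sigma''|\,(|\sigma'|+|\sigma''|).$$
This is an identity when the signs agree. When they differ, the left side is at least $\frac34\min(|\sigma'|,|\sigma''|)$.

Using (8), for $R$ large and then $M$ small, we obtain:

- at an interaction within one family, $\Delta W\le-cM^{-2}\varepsilon_P$ and $\Delta Q\le CW\varepsilon_P$;
- at a crossing, $\Delta W\le R\varepsilon_P$ and $\Delta Q\le(-cM^{-2}+CW)\varepsilon_P$;
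- at a sampling with $O\in D(t)$ and waiting strength $E$, $\Delta W\le-E$ and $\Delta Q\le CWE$.

Otherwise neither $W$ nor $Q$ increases.

Initially $W\le C(1+V)$, and always $Q\le CW^2$. Put $\Upsilon=W+c_0Q/(1+V)$ with $c_0$ small. By induction on the events, $\Upsilon$ is nonincreasing when $M$ is small. It drops by at least $\varepsilon_P/(C_VM^2)$ at each interaction in $D$, and by at least $E/2$ at each sampling in $D$. The claims follow. ∎

**Lemma 7.** *Let $\xi$ be a rarefaction front of family $i$, or a segment with speed in $J_i$ that avoids the interaction points. The $j$-fronts crossing $\xi$ have total strength at most $C_V$.*

*Proof.* Take $i=1$; the other case is symmetric. Let $\xi$ start at time $s$, and consider the total strength of the 2-fronts in $[\xi(s)-2+t-s,\ \xi(t))$. It increases only through errors and emissions. At each crossing it loses the strength of the crossing front. Lemma 6 gives the bound. ∎

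By (8) and Lemma 7, the size of a rarefaction front can grow at most by the factor $\exp(C_VM^2)\le2$. Consequently:

> **(R)** Every rarefaction front has size at most $2h$. The secondary rarefactions that lie in an interval of length at most $2$ at a given time have total strength at most $C_VM^2$. The same bound holds for those that exit.

**Lemma 8.** *For $s<t$, consider the backward cone*
$$\mathcal C=\{(t',x'):\ s\le t'\le t,\quad 0\le x'\le L,\quad x-x'\in(t-t')J_i\}.$$
*Let $b$ be the supremum of $|w_i|$ over the points of $\mathcal C$ that lie on $\{t'=s\}$ or on the inflow boundary of family $i$. Then*
$$|w_i(t,x)|\le b+C_VM^2$$
*for almost every interior point $(t,x)$, and for almost every point of the outflow boundary.*

*Proof.* We may assume that the sides of $\mathcal C$ avoid the event points. Join each point of $\mathcal C$ to the bottom of the downstream side, first horizontally and then along that side. Define $\tilde w_i$ by removing from $w_i$ its jumps across the $j$-fronts met by this path. These jumps are cubic, so Lemmas 6 and 7 give $|\tilde w_i-w_i|\le C_VM^2$.

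Between events, $\tilde w_i$ jumps only across $i$-fronts, and no $i$-front enters through the sides of $\mathcal C$. So the maximum of $|\tilde w_i|$ on horizontal sections does not increase.

At an interaction $P$, the values downstream of $P$ do not change, and the values upstream change by at most $\varepsilon_P$. The values inside a new fan lie between the values on its two sides. At an emission, the new values lie between the old and new boundary values of $\tilde w_i$. Summing the errors with Lemma 6 finishes the proof. ∎

Between samplings, $w_i^{\rm in}$ changes only by cubic jumps, when $j$-fronts exit. Hence
$$|w^{\rm in}(t)|\le C\sup_{[t-h',t]}|w^{\rm out}|+C_VM^2 . \tag{9}$$

**The bound $|w|\le M$ persists.** Apply Lemma 8 with $s=0$ at the outflow ends, whose cones do not reach the inflow boundary. Then apply (9), and then Lemma 8 at an arbitrary point. This gives $|w|\le Cm+C_VM^2$. One event multiplies $\sup|w|$ by at most a fixed constant. So, for $C_2$ large and $m$ small, the next event cannot violate $|w|\le M$.

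**Events do not accumulate.** Suppose they first accumulate at $t_*\le1$. An interaction increases the number of fronts only if $\varepsilon_P>h$, which happens finitely often. So the number of fronts is constant just before $t_*$. Every event then replaces two fronts by a 1-front on the left and a 2-front on the right.

Number the fronts from left to right. Take a maximal block of at least two consecutive indices in which every adjacent pair interacts infinitely often. The two extreme fronts of the block converge to the same point as $t\uparrow t_*$. But eventually the leftmost is always a 1-front and the rightmost is always a 2-front, so they move apart. This is a contradiction.

The approximate solution therefore exists on $[0,1]$.

### 3.3. Spreading of rarefactions

**Lemma 9.** *Let $\xi\le\zeta$ be rarefaction fronts of family $i$ that exist throughout $[s,t]$, with $\zeta(t)-\xi(t)\le2$. In the closed strip between them, let $S$ be the sum of the sizes of the $i$-fronts, $B$ the total strength of all fronts, and $\mathcal E$ the sum of the errors. Then*
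$$(t-s)S(t)\le C\big(\zeta(t)-\xi(t)\big)+\mathcal E+C_V\Big(h+M\int_s^t\min(M,B)\,dt'\Big).$$

*Proof.* Put $z=\zeta-\xi$ and $[u]=u(\zeta+)-u(\xi-)$, so that $|[u]|\le C\min(M,B)$. Write $\approx$ for equality up to an error $C_V(h+M\min(M,B))$. Let $a=\partial_{u_i}\lambda_i(0)>0$ and $b=\partial_{u_j}\lambda_i(0)$. Then
$$\dot z\approx a[u_i]+b[u_j],\qquad [u_i]\approx S .$$
Each front satisfies the Rankine–Hugoniot relations up to $O(h|\sigma|)$. Therefore
$$\frac d{dt}\int_\xi^\zeta u_j\,dx\approx[\lambda_i(u)u_j-f_j(u)]\approx(\Lambda_i-\Lambda_j)[u_j].$$
It follows that
$$Z=z-\frac b{\Lambda_i-\Lambda_j}\int_\xi^\zeta u_j\,dx\qquad\text{satisfies}\qquad 0\le Z\le2z,\quad \dot Z\approx aS .$$

No $i$-front leaves the strip. The only $i$-fronts that join it from outside are shocks absorbed by $\xi$ or $\zeta$, and these decrease $S$. Hence $S(t')\ge S(t)-\mathcal E$ for $s\le t'\le t$. Integrating $\dot Z$ proves the lemma. ∎

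**Proof of (b) for the approximations.** We first claim that, at any time $t$, the primary $i$-rarefactions of age at least $1/4$ in an interval $I$ with $|I|\le2$ have total strength at most $C$.

Group these fronts by the fan in which they were born. In each group take the two extreme fronts, and follow the strip between them from their common birth. Different groups give disjoint strips. No shock of family $i$ can enter the interior of such a strip, so the $i$-shocks inside it have total strength at most its $\mathcal E$. The group therefore has strength at most $S(t)+\mathcal E$.

Apply Lemma 9 on $[t-\frac14,t]$ and sum over the groups. By Lemma 6, the total is at most
$$C|I|+C_V(M^2+Nh+M)\le C .$$
This proves the claim, with $C$ independent of $V$.

Next consider the boundary. A primary rarefaction that exits during $[\frac14,1]$ was born at $t=0$, because $L\ge100$. At time $\frac14$ it lay within distance $1$ of its outflow end. By the claim and (R), the rarefactions that exit during $[\frac14,1]$ have total strength at most $C$.

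The signed sum of the $i$-sizes that exit during this period equals, up to sign, the increment of $w_i^{\rm out}$, with an error at most $C_VM^2$. Since $|w|\le M$, the exiting shocks also have total strength at most $C$. So the strength emitted during $[\frac12,1]$ is at most $C$.

At time $1$, each rarefaction is secondary, or is primary of age at least $1/4$, or was emitted during $[\frac12,1]$. Thus the rarefactions in $I$ have total strength at most $C$. Comparing signed sums with increments of $w_i$ gives the same bound for the shocks.

We conclude that $\operatorname{TV}(u(1);I)\le V_*$, where $V_*$ does not depend on $V$. **From now on we fix $V=\max(V_*,1)$.**

**Proof of (c) for the approximations.** Let $d=\frac15\min\{|c|:c\in J_1\cup J_2\}$. Take $t\ge\frac14$ and points $x<y$ in $[d/2,L-d/2]$ with $y-x\le1$.

Every primary rarefaction in $(x,y)$ has age at least $d/2$. Apply Lemma 9 to the two extreme primary $i$-rarefactions in $(x,y)$, if there are any. Outside their strip, the $i$-fronts in $(x,y)$ are shocks or secondary rarefactions. With (R) and Lemma 6 we obtain
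$$w_i(t,y)-w_i(t,x)\le C(y-x)+CM^2 .$$
Let $\Theta$ be the expression in parentheses in (c), with $r\le d/2$. Averaging this inequality over the intervals of length $r$ on either side of a point gives
$$|w|\le C\Theta\qquad\text{on }[\tfrac14,1]\times[d,L-d].$$

It remains to reach the boundary. Suppose $t\ge\frac12$ and $x$ is within distance $d$ of the outflow end of family $i$. The cone of Lemma 8 with $s=t-\frac14$ has its base in the rectangle above, so $|w_i(t,x)|\le C\Theta$. By (9), $|w^{\rm in}|\le C\Theta$ on $[\frac34,1]$.

Finally, suppose $x$ is within distance $d$ of the inflow end. The cone from $(1,x)$ with $s=\frac34$ ends entirely on the inflow boundary, so $|w_i(1,x)|\le C\Theta$. This proves (c).

**Passage to the limit.** Let the approximate data converge to $u_0$, and let $h',h\to0$. Lemma 6 and the bound $|w|\le M$ give (a) uniformly. By Helly's theorem, a subsequence converges in $C([0,1];L^1)$, and its boundary traces converge almost everywhere.

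The errors in the conservation law and in the entropy inequalities are $O(h|\sigma|)$ per front and per unit time, so they vanish in the limit. The error in the boundary condition has $L^1(0,1)$ norm $O(h')$.

Test the conservation law with functions that do not vanish on the boundary. This shows that the limits of the traces and the traces of the limit have the same image under $f$. Since $Df(0)$ is invertible, they coincide, and so (3) holds.

Properties (a)–(c) pass to the limit. This proves Proposition 5. ∎

## 4. Proof of Theorem 1

First let $u_0$ be piecewise constant, with $m=\|u_0\|_\infty>0$ small. Choose $\ell_0\le L/100$ smaller than the distance between any two jumps. Put
$$\ell_k=\min(2^k\ell_0,\ L/100),\qquad t_0=0,\qquad t_{k+1}=t_k+\ell_k .$$
Then $t_{k+1}/\ell_k\le C(1+t_{k+1})$, uniformly in $\ell_0$.

Let $\mu=\nu/4$. For a large constant $R$, we construct $u$ on $[0,t_k]$ by induction, so that
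$$\|u(t_k)\|_\infty\le Re^{-\mu t_k}m,\qquad \operatorname{TV}(u(t_k);I)\le V\quad\text{for }|I|\le\ell_k . \tag{10}$$
This holds for $k=0$.

Suppose it holds up to $k$. Rescale $t$ and $x$ by $\ell_k$, and apply Proposition 5. This extends $u$ to $[0,t_{k+1}]$, with $|u|\le CRm$ on that whole interval. Part (b) gives the second bound in (10) for $k+1$.

For the first bound, put $r=me^{-\mu t_{k+1}}$. Let $t\in[t_k,t_{k+1}]$ and $|I|=r\ell_k$. By (7),
$$\frac1{|I|}\int_I|u(t)|^2\le Ce^{-4\mu t}(1+t)^2\Big(1+\frac{Rmt}{r\ell_k}\Big)m^2\le CR(1+t)^3e^{-3\mu t}m^2\le CRr^2 .$$
Part (c) now gives
$$\|u(t_{k+1})\|_\infty\le C\big(1+R^2m+\sqrt R\big)\,r .$$
This is at most $Rr$ if we first choose $R$ large and then $m$ small. The induction is complete.

Part (a) gives $\|u(t)\|_\infty\le Ce^{-\mu t}m$ and $\operatorname{TV}u(t)\le C(1+1/t)$. It also bounds the variation of the traces on compact subsets of $(0,\infty)$. All these bounds are independent of $\ell_0$.

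For general $u_0$, approximate it by piecewise constant averages. A subsequence of the solutions converges in $C_{\rm loc}((0,\infty);L^1)$. As in §3, the limit satisfies the equation, the entropy inequalities, the boundary condition and the estimates.

It remains to check continuity at $t=0$. The equation gives $u(t)\rightharpoonup u_0$ as $t\to0$. For the uniformly convex entropy $\eta=\eta_1+\eta_2$, the inequality $\int\eta(u(t))\le\int\eta(u_0)+Ct$ passes to the limit. Together these give $u(t)\to u_0$ in $L^2$.

Finally, (6) is the $L^2$ estimate. ∎

## 5. Proof of Theorem 2

We use two standard facts [18, 19]. For each $T$, data in $C_c^\infty(0,L)$ that are small enough in $C^1$ have a unique classical solution on $[0,T]$. A solution with $C_c^\infty$ data that stays near $0$ remains smooth, and can be continued, as long as $u_x$ is bounded.

Let $\mathbf e_i$ be the coordinate vectors. Rescale the components of $u$ so that
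$$L/|\lambda_i(a\mathbf e_i)|=\tau_i+a+O(a^2). \tag{11}$$
This conjugates $K$ by a diagonal matrix and preserves the hypotheses.

### 5.1. Reduction to a network

Fix $T>1+\max\tau_i$. Let $\Gamma$ be a coset of $\sum\mathbb Z\tau_i$ that meets $(T-1,T)$ and contains neither $0$ nor $T$.

An *edge* is a pair $e=(t,i)$ with $t\in\Gamma$ and $-\tau_i<t<T$. It runs from the vertex $t$ to the vertex $t+\tau_i$. It is *initial* if $t<0$, and *final* if $t+\tau_i>T$. Put $\beta_e=1+t/\tau_i$ for initial edges, and $\beta_e=1$ for the others.

Each edge carries a profile $y_e\in C_c^\infty(\mathbb R)$ and a map $\Phi_e(s)=s+\beta_ey_e(s)$. The edge is *regular* if $\Phi_e'>0$ everywhere.

A *datum* $y$ is a choice of profiles on the initial edges, all but finitely many of them zero. Its norm is $\|y\|=\max\|y_e\|_{C^1}$. As long as the preceding edges are regular, the other profiles are defined by
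$$y_{(t,i)}=\sum_jK_{ij}\;y_{e_j}\circ\Phi_{e_j}^{-1},\qquad e_j=(t-\tau_j,j). \tag{12}$$

For small $h>0$, associate with $y$ the initial condition
$$u^h_{0,i}(x)=h\sum_{e=(t,i)\text{ initial}}y_e\Big(\frac{-\theta_i(x)-t}{h}\Big).$$
With $C$ independent of $T$ and $y$, it satisfies
$$\|u_0^h\|_{C^1}\le C\|y\|,\qquad \|u_0^h\|_{BV}\le Ch\sum_{e\text{ initial}}\operatorname{TV}y_e . \tag{13}$$

For $e=(t,i)$, the *characteristic $(e,s)$* is the $i$-characteristic that enters the interval at time $t+hs$. If $e$ is initial, it is instead the one that starts at time $0$ from the point where $\theta_i(x)=-t-hs$.

**Lemma 10.** *Suppose that the classical solutions $u^h$ exist on a fixed interval $[0,T']$ along a sequence $h\to0$. Let $e=(t,i)$, and suppose that all edges starting before $t$ are regular. Then, locally uniformly in $s$, the following holds as long as the characteristic $(e,s)$ remains in $[0,T']$. It carries the value $u_i^h=hy_e(s)+O(h^2)$, and it exits at time $t+\tau_i+h\Phi_e(s)+O(h^2)$.*

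*Proof.* We use the $L^1$ estimates of John [17], on a time interval where $u=u^h$ stays near $0$. Expand $u_x=\sum p_jr_j(u)$ in eigenvectors, with $r_j(0)=\mathbf e_j$. Then
$$\partial_tp_j+\partial_x(\lambda_jp_j)=S_j,\qquad |S_j|\le C\sum_{k\ne l}|p_kp_l| .$$
Let $m(t)$ be the sum over $j$ of three quantities: the initial mass of $|p_j|$, its inflow up to time $t$, and $\int_0^t\!\int|S_j|$. Then $\int|p_j(t)|\,dx\le m(t)$. By the divergence theorem, $\int|p_j|\,dt\le Cm$ along any $i$-characteristic with $i\neq j$.

For $\Lambda_k>\Lambda_l$, differentiating $\iint_{x<x'}|p_k(x)p_l(x')|$ in time gives $\int_0^t\!\int|p_kp_l|\le Cm(t)^2$. Differentiating (3) gives $|p^{\rm in}|\le C|p^{\rm out}|$. Crossing the interval takes time at least $\tau=\frac12\min\tau_i$. With $m=0$ for negative times, it follows that
$$m(t)\le C\big(h+m(t)^2+m(t-\tau)\big).$$
Iterating gives $m\le C_{T'}(h+m^2)$, and so $m=O(h)$ by continuity.

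Along an $i$-characteristic, $\dot u=\sum_{j\ne i}(\lambda_i-\lambda_j)p_jr_j(u)$. The $i$-th component of $r_j(u)$ is $O(|u|)$ for $j\ne i$. So $u_i$ changes by $O(h\sup|u|)$ along the characteristic. Following characteristics backward through a bounded number of reflections gives $\sup|u|=O(h)$. In particular, $u$ does stay near $0$, and $u_i$ changes by only $O(h^2)$ along each $i$-characteristic.

Consequently $u_j=O(h^2)$ outside an $O(h)$-neighborhood of finitely many segments of speed $\Lambda_j$. An $i$-characteristic with $i\ne j$ spends time $O(h)$ in this neighborhood, so $\int|u_j|\,dt=O(h^2)$ along it. By (11), its exit time is therefore determined up to $O(h^2)$ by its starting value of $u_i$, as stated.

If $e$ is regular, then $\Phi_e^{-1}$ is Lipschitz. So the outgoing trace at time $t+\tau_i+hs$ equals $h\,y_e(\Phi_e^{-1}(s))+O(h^2)$. Condition (3) now reproduces (12) up to $O(h^2)$. Induction over the finitely many ancestors of an edge finishes the proof. ∎

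### 5.2. Generic separation of paths

A *path* $\gamma=(e_0,\dots,e_k)$ is a sequence of consecutive edges, with families $i_0,\dots,i_k$. Put
$$\Phi_\gamma=\Phi_{e_k}\circ\dots\circ\Phi_{e_0},\qquad K_\gamma=K_{i_ki_{k-1}}\cdots K_{i_1i_0}.$$
Two distinct paths are *parallel* if they have the same first vertex and the same last vertex.

Let $\mathcal N$ be an open ball of data around $0$. We take it so small that all edges are regular and every $\Phi_\gamma$ is within $1/4$ of the identity in $C^1$.

**Lemma 11.** *If $\gamma$ and $\gamma'$ are parallel, the set $\{(y,s):\Phi_\gamma(s)\ne\Phi_{\gamma'}(s)\}$ is open and dense in $\mathcal N\times\mathbb R$.*

*Proof.* Openness is clear. Say that an edge $e=(t,i)$ makes a *step* from the point $(t,s)$ to the point $(t+\tau_i,\Phi_e(s))$. A *trajectory* is a sequence of consecutive steps.

We use the following way of perturbing a solution. Add a small bump to the profile of one edge $e^*$. Choose a time in $(0,T)\setminus\Gamma$ crossed by $e^*$, and keep fixed all other edges that cross this time. Then solve (12) forward, and also backward, using the invertibility of $K$. The result comes from a nearby datum. Profiles change only on trajectories that pass through $e^*$ within the support of the bump.

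Suppose the lemma fails. Take a parallel pair of minimal duration such that $\Phi_\gamma(s)=\Phi_{\gamma'}(s)$ on a nonempty open set $U$. By minimality, the first edges differ and the last edges differ. We may therefore assume that the family $i$ of the last edge of $\gamma$ corresponds to a row of $K$ with at least two nonzero entries.

For $(y,s)\in U$, the two paths give trajectories from a point $P_0$ to a point $P_1$. For each path $\alpha$, the map $(y,s)\mapsto(y,\Phi_\alpha(s))$ is a homeomorphism. So, by minimality, we can choose $(y,s)\in U$ with the following property:

> $(*)$ Two distinct trajectories of shorter duration, issuing from the same point of $\gamma$ or $\gamma'$, never end at the same point.

If $\gamma$ is a single edge, perturb its profile at $s$. This changes $\Phi_\gamma(s)$ and leaves $\Phi_{\gamma'}(s)$ unchanged, a contradiction.

Otherwise, let $P$ be the starting point of the last step of $\gamma$. There is an edge $e^*\notin\gamma$, of a family $j$ with $K_{ij}\ne0$, that ends at the vertex of $P$. Perturb it by a narrow bump that is nonzero on its step arriving at $P$. We claim that no trajectory through this step contains a step of $\gamma$ or $\gamma'$, other than the last step of $\gamma$.

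- Suppose such a step came after $P$. It would belong to $\gamma'$. Its starting point would be reached from $P_0$ along $\gamma'$, and also through $\gamma$ and $P$. These two trajectories have different first edges, which contradicts $(*)$.
- Suppose such a step came before $P$. Its endpoint is later than $P_0$. That endpoint would be joined to $P_1$ along the rest of $\gamma$ or $\gamma'$. It would also be joined to $P_1$ by following the given trajectory to $P$ and then the last step of $\gamma$. These two routes differ, because $e^*\notin\gamma$ and the last edges of $\gamma$ and $\gamma'$ differ. This again contradicts $(*)$.

A sufficiently narrow bump therefore affects only the last step of $\gamma$. It does change that step, because $K_{ij}\ne0$. So $\Phi_\gamma(s)$ changes while $\Phi_{\gamma'}(s)$ does not, which contradicts the openness of $U$. ∎

### 5.3. The $C^1$ norm and blow-up

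Let $\rho=\rho(|K|)\ge1$. Take a nonnegative right eigenvector $\pi$ of $|K|$ for $\rho$, with $\pi_i=\max_k\pi_k=1$. Fix an edge $e_*=(t_*,i)$ with $T-1<t_*<T$.

Let $\mathcal P$ be the set of paths that begin with an initial edge and end with $e_*$. Repeated use of $\sum_j|K_{kj}|\pi_j=\rho\pi_k$ gives
$$\sum_{\gamma\in\mathcal P}|K_\gamma|\ge\rho^{N(T)}, \tag{14}$$
where $N(T)$ is the least number of factors in a product $K_\gamma$. Note that $N(T)\to\infty$ as $T\to\infty$.

By Lemma 11, there are an arbitrarily small datum and a point $s_*$ for which the *leaves*
$$\big(\text{first edge of }\gamma,\ \Phi_\gamma^{-1}(s_*)\big),\qquad\gamma\in\mathcal P,$$
are all distinct. By adding narrow bumps that vanish at the leaves, we can give the datum arbitrary slopes $p_\gamma\in[-\delta,\delta]$ there, while keeping $\|y\|\le2\delta$.

As long as the edges remain regular, this does not change the backward tree of trajectories from $s_*$. On that tree, (12) gives
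$$y'_{(t,k)}=\sum_jK_{kj}\,\frac{y'_{e_j}}{1+\beta_{e_j}y'_{e_j}} . \tag{15}$$
The slope on $e_*$ is thus a rational function $F(p)=\sum K_\gamma p_\gamma+O_T(|p|^2)$.

**Part 1 for $C^1$.** Take $p_\gamma=\delta\operatorname{sign}K_\gamma$, with $\delta$ small depending on $T$. By (14), $F(p)\ge\delta/2$. By Lemma 10, for small $h$ the inflow trace of $u^h_i$ has a difference quotient at least $\delta/3$ near time $t_*$. Since $|u_t|\le C|u_x|$, the claim follows from (13).

**Part 2.** Let $\rho>1$ and $0<\delta<1/4$. Choose $T$ such that $\delta\rho^{N(T)}>2$.

Suppose that all edges are regular for every datum with $\|y\|\le2\delta$. As $p$ ranges over $[-\delta,\delta]^{\mathcal P}$, the slope at each step of the tree then ranges over a compact interval in $(-1/\beta_e,\infty)$.

Now allow complex $p_\gamma$ with $|p_\gamma|\le\delta$. We claim that each slope defined by (15) lies in the closed disc having that interval as a diameter. This follows by induction from two facts.

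- A real Möbius map whose pole is outside an interval maps the disc on that interval onto the disc on the image interval.
- A real linear combination of such discs is the disc on the same combination of the intervals. This combination of intervals is exactly the real range, because different subtrees depend on disjoint sets of variables.

Hence $\zeta\mapsto F\big((\zeta\delta\operatorname{sign}K_\gamma)_\gamma\big)$ maps the unit disc holomorphically into $\{\operatorname{Re}>-1\}$ and fixes $0$. Schwarz's lemma gives $\delta\sum|K_\gamma|\le2$, which contradicts (14).

So some datum with $\|y\|\le2\delta$ produces an irregular edge. Take such an edge $e$ with the earliest starting time; it is not initial. Perturb $y_e$ slightly and solve (12) backward. In this way we arrange that $\min\Phi_e'<0$, that the earlier edges remain regular, and that $\|y\|\le3\delta$.

Choose $s_1<s_2$ with $\Phi_e(s_1)>\Phi_e(s_2)$. Suppose that $u^h$ were classical up to time $T+\max\tau_i+1$ for arbitrarily small $h$. By Lemma 10, the characteristics $(e,s_1)$ and $(e,s_2)$ would cross, which is impossible. The proof of Lemma 10 shows that $u^h=O(h)$ as long as it is classical in this time interval. Therefore $u^h_x$ blows up.

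### 5.4. The $BV$ norm

Take a nonnegative left eigenvector of $|K|$ for $\rho\geq1$, and an initial edge $e_0$ whose family maximizes it. Let $\mathcal P$ now be the set of paths beginning with $e_0$, and $\mathcal P_T$ the subset of those ending with a final edge. As in (14),
$$\sum_{\gamma\in\mathcal P_T}|K_\gamma|\ge1 .$$
Let $\mathcal G$ be the finite family of maps $\Phi_{\gamma'}^{-1}\circ\Phi_\gamma$, indexed by the ordered parallel pairs in $\mathcal P$. It is closed under inversion, and its members are 2-Lipschitz.

We need a background solution that separates paths on a large set but has negligible variation. By Lemma 11, for some $y\in\mathcal N$ there is a point of $(0,1)$ fixed by no member of $\mathcal G$. By openness, we may assume that the initial profiles are polynomials on $[-2,3]$.

For the data $\epsilon y$, each difference $\Phi_\gamma(s)-\Phi_{\gamma'}(s)$ is then real analytic in $(\epsilon,s)\in[0,1]^2$, and it is not identically zero. So, for arbitrarily small $\epsilon$, each member of $\mathcal G$ has only finitely many fixed points in $[0,1]$.

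Fix such an $\epsilon$. Cut $[0,1]$ into equal closed intervals, so short that at least half of them are disjoint from all their own images under $\mathcal G$. Each image meets at most four of the intervals. A greedy selection gives a union $E$ of these intervals such that
$$|E|\ge\frac1{2(4\,\#\mathcal G+1)},\qquad \Phi_\gamma(E)\cap\Phi_{\gamma'}(E)=\emptyset\quad\text{for all parallel }\gamma,\gamma'\in\mathcal P .$$
The lower bound on $|E|$ does not depend on $\epsilon$.

Add to the profile on $e_0$ a function $v\in C_c^\infty(\operatorname{int}E)$ with $\|v\|_{C^1}\le\delta$ and $\operatorname{TV}v\ge\delta|E|/2$. Here $\delta$ is small depending on $T$.

By induction along the paths, the sets $\Phi_\gamma(E)$ do not change, and the perturbation travels inside them. Since they are disjoint, perturbations carried by different paths never meet. So the profile on the last edge of $\gamma$, pulled back to $E$, equals $K_\gamma v$ plus a linear combination of background profiles composed with monotone maps. That combination has variation $O_T(\epsilon)$. Hence
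$$\sum_{e\text{ final}}\operatorname{TV}y_e\ge\operatorname{TV}v-O_T(\epsilon),\qquad \sum_{e\text{ initial}}\operatorname{TV}y_e\le\operatorname{TV}v+O_T(\epsilon).$$
For small $\epsilon$, the first sum is at least half of the second.

Applying Lemma 10 to finitely many characteristics gives
$$\liminf_{h\to0}\ h^{-1}\sum_i\operatorname{TV}u_i^h(T)\ge\sum_{e\text{ final}}\operatorname{TV}y_e .$$
Together with (13), this proves part 1 for $BV$, and completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 3

**Nonlinear stability implies linear stability.** Suppose that exponential stability holds with rate $\mu$ in $L^\infty$, $BV$ or $C^1$. Let $z\in\mathbb C$ be a root of the characteristic equation
$$\det\big(K-\operatorname{diag}(e^{z\tau_i})\big)=0,$$
and let $a\neq0$ be a corresponding left null vector. By (1) and (3),
$$Y(t)=\sum_i\frac{a_i}{|\Lambda_i|}\int_0^Le^{z\theta_i(x)}u_i(t,x)\,dx\qquad\text{satisfies}\qquad Y'=zY+O(\|u\|_\infty^2).$$
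Take data $\epsilon v_0$, with $v_0\in C_c^\infty(0,L)$ chosen so that $Y(0)\ne0$. Letting $\epsilon\to0$ gives $|e^{zt}|\le Ce^{-\mu t}$ for all $t$. Thus every root satisfies $\operatorname{Re}z\le-\mu$, which is the criterion for linear exponential stability [16].

If $\tau_1/\tau_2\notin\mathbb Q$, Silkowski's theorem gives $\rho_0(K)<1$. With Theorem 1, this proves part 1.

**Degenerate matrices.** If $\det K=0$, then $K_{11}K_{22}=K_{12}K_{21}$. Multiplying the rows of $K$ by suitable signs gives a matrix with the same trace and determinant as $|K|$. So $\rho_0(K)=\rho_1(K)$, and part 2 follows in the irrational case.

If $K$ is diagonal or antidiagonal, the characteristic equation gives $\rho_1(K)<1$ directly.

**All other matrices.** Every other invertible 2×2 matrix satisfies the hypothesis of Theorem 2. This settles the case of $C^1$.

For $BV$, it remains to show that a small entropy solution $u$ coincides with a small classical solution $v$ that has the same datum. We use the relative entropy method of Dafermos and DiPerna [12]. Put
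$$q_k(u|v)=q_k(u)-q_k(v)-D\eta_k(v)\big(f(u)-f(v)\big).$$
For $|u|,|v|\le M$, (4) gives
$$\eta_k(u|v)=(u_k-v_k)^2+O(M)|u-v|^2,\qquad q_k(u|v)=\Lambda_k(u_k-v_k)^2+O(M)|u-v|^2 .$$

Use the weights $\phi_k=e^{R\theta_k(x)}$, with $R$ large and then $M$ small. They satisfy the condition in (5). The boundary terms are nonpositive, because $|u^{\rm in}-v^{\rm in}|\le C|u^{\rm out}-v^{\rm out}|$. Therefore
$$\frac d{dt}\int\sum_k\phi_k\,\eta_k(u|v)\,dx\le C\big(1+\|v_x\|_\infty\big)\int|u-v|^2dx .$$
Gronwall's lemma gives $u=v$. Theorem 2 then rules out exponential stability in $BV$ when $\rho_1(K)\ge1$. ∎
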